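\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\deq}{\coloneqq}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\smom}{\mathsf{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KH}{K_h^{\mathrm{Heun}}}
\newcommand{\KE}{K_h^{\mathrm{ExpMid}}}
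\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Elementary analysis of deterministic midpoint methods\\ for Langevin sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\propto\e^{-V}$, with $0\prec\alpha I\preceq\nabla^2V\preceq\beta I$ and
$\kappa\deq\beta/\alpha$. Chen, Chewi, Lu, and Zhang proved that the accuracy
$\sqrt\alpha\,W_2\le\varepsilon$ costs
$\widetilde O(\kappa^{4/3}d^{1/3}\varepsilon^{-2/3})$ gradient queries with Heun's
method and $\widetilde O(\kappa^{5/4}d^{1/4}\varepsilon^{-1/2})$ with underdamped
exponential midpoint. We give short proofs of both bounds that need no Malliavin
calculus, Stein kernels, Witten Laplacian, or sectorial calculus. For Heun we
construct an explicit coupling, in which the error of each step becomes part of
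the Gaussian noise of the next. It gives the stronger bound
$\widetilde O(\kappa d^{1/3}\varepsilon^{-2/3}+\kappa^{5/4}d^{1/4}\varepsilon^{-1/2})$.
For exponential midpoint, a Gaussian regression reduces the problem to a single
deterministic Verlet step.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a target $\pi\propto\e^{-V}$ on $\R^d$ whose potential $V\in C^2(\R^d)$
obeys
\begin{equation}\label{eq:ass}
 0\prec\alpha I\preceq\nabla^2V(x)\preceq\beta I\qquad\text{for all }x\in\R^d\,,
\end{equation}
and put $\kappa\deq\beta/\alpha$. The cost of a sampler is the number of times it
evaluates $\nabla V$ before its output law $\mu$ satisfies
\begin{equation}\label{eq:acc}
 \sqrt\alpha\,W_2(\mu,\pi)\le\varepsilon\,.
\end{equation}

Second-order integrators usually owe their accuracy to third derivatives of $V$,
which \eqref{eq:ass} does not control. Chen, Chewi, Lu, and Zhang~\cite{CCLZ}
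nevertheless showed that, under \eqref{eq:ass} alone, the cost of Heun's method
grows like $d^{1/3}$ and that of underdamped exponential midpoint like $d^{1/4}$.
They also showed that these powers are sharp. Their upper bounds rest on
Malliavin calculus and, for Heun, on a multiplier theorem for the Witten
Laplacian in a Schatten-valued $L^4$ space. Here we obtain the same bounds from
It\^o's formula, the scalar spectral theorem, and integration by parts in finite
dimensions.

\subsection{Our results and their implications}

\noindent\textbf{Key takeaways.}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Heun can be analyzed by a coupling.} One mean-square recursion
gives the bound, once the diffusion is driven by a slightly different Gaussian
from the algorithm.
\item \textbf{The underdamped estimate is deterministic.} It follows from the
fact that one Verlet step of length $h$ moves the Gibbs measure by
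$O(\sqrt d\,h^3)$ in $W_2$.
\item \textbf{The simpler argument gives more.} It improves the dependence on
$\kappa$ for Heun, and it also covers the UBU scheme, which uses one gradient per
step.
\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.2\textwidth}p{0.37\textwidth}p{0.35\textwidth}@{}}
\hline
Step & In \cite{CCLZ} & Here\\
\hline
Heun: corrector & Witten Laplacian, complex interpolation, sectorial calculus
 & Scalar spectral theorem and a Lipschitz bound\\
Heun: fluctuation & Malliavin--Stein kernel, Gaussian convolution inequality
 & It\^o's formula and one explicit Gaussian vector\\
Heun: accumulation & Auxiliary kernel, two-step transport bound & One recursion\\
\hline
ExpMid: noise & Time reversal, Malliavin estimates, transport on Wiener space
 & Regression of one Gaussian vector on another\\
ExpMid: mean & Commutators, a semigroup on $\dot H^{-1}$, a Hermite estimate
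 & Taylor's formula for a scalar function, the same Hermite estimate\\
\hline
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{tab:compare}
\end{table}

The next statement contains the main theorem of \cite{CCLZ}, their Theorem~1.1.
Its precise forms, Theorems~\ref{thm:heun} and~\ref{thm:em} below, contain their
Theorems~3.1 and~4.1 with no loss in any exponent or logarithm.

\begin{theorem}[Query bounds, informal]\label{thm:intro}
Let \eqref{eq:ass} hold, let $0<\varepsilon\le\sqrt d/2$, and start at the
minimizer $x_\star$ of $V$. Heun's method reaches \eqref{eq:acc} after
\[
 \widetilde O\bigl(\kappa d^{1/3}\varepsilon^{-2/3}
   +\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}\bigr)
 \le\widetilde O\bigl(\kappa^{4/3}d^{1/3}\varepsilon^{-2/3}\bigr)
\]
gradient queries. Exponential midpoint, with friction $2\sqrt\beta$ and a standard
Gaussian initial momentum, reaches it after
$\widetilde O(\kappa^{5/4}d^{1/4}\varepsilon^{-1/2})$ queries.
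\end{theorem}

Table~\ref{tab:compare} shows where the proofs differ. No result of \cite{CCLZ}
is assumed, and the outside facts that we use are listed in
Appendix~\ref{app:background}. We do not revisit the lower bounds of \cite{CCLZ}.

\subsection{Related work}

\paragraph{Midpoint methods.}
The closest work is \cite{CCLZ}, and we keep several of its ideas. For Heun,
these are the contraction argument and the correction of the quadrature error by
its mean given the \emph{end} of a step. For exponential midpoint, they are the
comparison with an affine function of time in a dual Sobolev norm (their
Proposition~B.4), the Hermite estimate (their Lemma~B.3), and the removal of a
divergence-free field from a velocity (their Lemma~B.5, which builds on
\cite{Picard}). We need the last three only for a deterministic flow, and we
prove them in that form. Earlier bounds under \eqref{eq:ass} for randomized
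midpoint rules appear in \cite{SL19,HBE20}.

\paragraph{Correctors and couplings.}
Pedrotti and Whalley~\cite{PeW26} bound the bias of the Euler scheme by splitting
its local error into a telescoping term and a martingale increment. Our final
recursion for Heun is modeled on theirs. That a centered perturbation of a
Gaussian has only a second-order effect in $W_2$ is the theme of Paulin and
Whalley~\cite{PaW26}. We realize this effect by completing a martingale to an
exact Gaussian, a device due to Maurey and recorded by Eldan and
Lehec~\cite[Section~3]{EL14}. Changing the driving noise in order to beat the
strong error also has precedents, for example \cite{CMT04,AJK14}. What we add is
the use of Maurey's device on a time-reversed martingale, whose bracket is kept
small by truncating the corrector.

\paragraph{Splitting schemes.}
Second-order Wasserstein bounds for the OBABO and UBU splittings are proved under
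a Lipschitz Hessian in \cite{Mon21,SZ21,PaW24}; see \cite{WWW26} for third-order
dynamics. Permuting the factors of a splitting cyclically is a standard trick
\cite{LMS16,LPW24}. Our choice of a momentum that reproduces the time integral of
the noise is close in spirit to the shifted ODE method \cite{FLO21}.

\paragraph{AI usage.}
An AI system developed the arguments and wrote this text, which has not been
refereed.

\section{Preliminaries}

\subsection{Notation and normalization}\label{sec:notation}

The Euclidean norm is $|\cdot|$, and $Df$ is the Jacobian matrix of $f$. We write
$\norm\cdot_2$ for the $L^2$ norm under the measure in force, using the
Hilbert--Schmidt norm for matrices. Kernels act on measures from the right, so
products of kernels are read in chronological order. The letters $c,C$ and the
symbol $O(\cdot)$ refer to universal constants, and $\widetilde O$ ignores
logarithms.

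Algorithms and theorems are given in the original units. In the propositions and
proofs we rescale $x$ by $\sqrt\beta$, so that $\beta=1$ and $\alpha=1/\kappa$.
The step becomes $\beta h$ in the overdamped case and $\sqrt\beta\,h$ in the
underdamped case, while $\sqrt\alpha\,W_2$ does not change. In these units we put
$g\deq\nabla V$ and always assume $0<h\le1/8$. Integration by parts gives
\begin{equation}\label{eq:moments}
 \pi(|g|^2)=\pi(\Delta V)\le d\,,\qquad
 \pi(|x-x_\star|^2)\le\kappa\,\pi\bigl(\ip g{x-x_\star}\bigr)=\kappa d\,.
\end{equation}
Both halves of the paper use the following form of convexity.

\begin{lemma}[Perturbed monotonicity]\label{lem:mono}
For $x,x',y\in\R^d$ and $F\deq g(x)-g(x')$,
\[
 \ip Fy\ge\frac34\,|F|^2+\frac{|y|^2}{16\kappa}-3\,|y-(x-x')|^2\,.
\]
\end{lemma}

\begin{proof}
Let $w\deq x-x'$. Then $F=Hw$ for a symmetric $H$ with spectrum in
$[1/\kappa,1]$, so $\ip Fw\ge\frac78|F|^2+\frac1{8\kappa}|w|^2$. Add
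$\ip F{y-w}\ge-\frac18|F|^2-2|y-w|^2$, and use $|w|^2\ge\frac12|y|^2-|y-w|^2$.
\end{proof}

\subsection{Overdamped dynamics and algorithm}

The diffusion $\mathrm dX_t=-\nabla V(X_t)\dd t+\sqrt2\dd B_t$ has generator
$L\deq\Delta-\nabla V\cdot\nabla$ and semigroup $(P_t)$. A \emph{stationary path}
is a solution on $[0,h]$ with $X_0\sim\pi$ independent of $B$. Heun's kernel
$\KH$ draws $\xi\sim\cN(0,2hI)$ and sends $x$ to $X^+$, where
\begin{equation}\label{eq:heun}
 X^{\mathrm{pred}}\deq x-h\nabla V(x)+\xi\,,\qquad
 X^+\deq x-\frac h2\,\{\nabla V(x)+\nabla V(X^{\mathrm{pred}})\}+\xi\,.
\end{equation}

\subsection{Underdamped dynamics and algorithm}

With friction $\gamma\deq2\sqrt\beta$, the diffusion
\[
 \mathrm dX_t=p_t\dd t\,,\qquad
 \mathrm dp_t=-\nabla V(X_t)\dd t-\gamma p_t\dd t+\sqrt{2\gamma}\dd B_t
\]
preserves $\bpi\deq\pi\otimes\cN(0,I)$. Put $a_t\deq(1-\e^{-\gamma t})/\gamma$ and
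$c_t\deq\int_0^ta_s\dd s\le t^2/2$. The exponential midpoint kernel $\KE$ of
\cite{CCLZ} sends $(x,p)$ to $(X^+,p^+)$, where
\begin{equation}\label{eq:em}
\begin{aligned}
 X^{\mathrm{pred}}&\deq x+a_{h/2}\,p-c_{h/2}\nabla V(x)
    +\sqrt{2\gamma}\int_0^{h/2}a_{h/2-s}\dd B_s\,,\\
 X^+&\deq x+a_hp-ha_{h/2}\nabla V(X^{\mathrm{pred}})
    +\sqrt{2\gamma}\int_0^ha_{h-s}\dd B_s\,,\\
 p^+&\deq\e^{-\gamma h}p-h\e^{-\gamma h/2}\nabla V(X^{\mathrm{pred}})
    +\sqrt{2\gamma}\int_0^h\e^{-\gamma(h-s)}\dd B_s\,.
\end{aligned}
\end{equation}
Like Heun, it makes two queries per step.

Let $\sU_t$ be the time-$t$ kernel of the diffusion with the force removed, and
let $\sB_t$ be the kick $(x,p)\mapsto(x,p-t\nabla V(x))$. Then \eqref{eq:em} has
three stages. It runs $\sU_{h/2}$, reaching a position $y$; it subtracts
$h\nabla V(y-c_{h/2}\nabla V(x))$ from the momentum; and it runs $\sU_{h/2}$
again. Without the shift $c_{h/2}\nabla V(x)$, this is the UBU scheme
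$\sU_{h/2}\sB_h\sU_{h/2}$.

\section{Overdamped upper bound}

\begin{theorem}[Heun]\label{thm:heun}
Let $0<\beta h\le1/8$. For every $\mu\in\mathcal P_2(\R^d)$ and $N\ge0$,
\begin{equation}\label{eq:heun-main}
 \alpha W_2^2\bigl(\mu(\KH)^N,\pi\bigr)
 \le4\e^{-N\beta h/(16\kappa)}\,\alpha W_2^2(\mu,\pi)
   +Cd\,(\beta h)^3\,(1+\kappa\beta h)\,.
\end{equation}
The kernel has exactly one invariant law $\widehat\pi_h$, and
$\alpha W_2^2(\widehat\pi_h,\pi)\le Cd\,(\beta h)^3\,(1+\kappa\beta h)$. For every
$\varepsilon>0$, a suitable step size achieves \eqref{eq:acc} with at most
\begin{equation}\label{eq:heun-cost}
 C\,\Bigl(\kappa+\frac{\kappa d^{1/3}}{\varepsilon^{2/3}}
   +\frac{\kappa^{5/4}d^{1/4}}{\varepsilon^{1/2}}\Bigr)
 \log\Bigl(\e+\frac{\alpha W_2^2(\mu,\pi)}{\varepsilon^2}\Bigr)
\end{equation}
queries. If $\mu=\delta_{x_\star}$ and $\varepsilon\le\sqrt d/2$, the term
$\kappa$ may be dropped and the logarithm replaced by $\log(d/\varepsilon^2)$.
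\end{theorem}

This implies \cite[Theorem~3.1]{CCLZ}. Indeed, $1+\kappa\beta h\le2\kappa$, and
$t^{1/4}\le1+t^{1/3}$ with $t=\kappa d/\varepsilon^2$ bounds the bracket in
\eqref{eq:heun-cost} by $2\,(\kappa+\kappa^{4/3}d^{1/3}\varepsilon^{-2/3})$.

We describe the argument here and carry it out in Appendix~\ref{app:heun}.

\paragraph{The local error.}
Along a stationary path, the trapezoidal rule makes the error
\[
 \cE\deq\int_0^hg(X_t)\dd t-\frac h2\,\{g(X_0)+g(X_h)\}\,.
\]
By reversibility, $\E[\cE\mid X_h]=e_h(X_h)$, where
$e_h\deq\int_0^hP_tg\dd t-\frac h2\,(g+P_hg)$. Define a truncated corrector and
its residual by
\begin{equation}\label{eq:corrector}
 J\deq\Bigl\lfloor\frac1{2h}\Bigr\rfloor-1\,,\qquad
 \chi\deq\sum_{j=0}^{J-1}P_{jh}e_h\,,\qquad \rho\deq P_{Jh}e_h\,.
\end{equation}
Then $e_h+P_h\chi=\chi+\rho$. Define $R$ by the decomposition
\begin{equation}\label{eq:decomp}
 \cE=\chi(X_h)-\chi(X_0)+\rho(X_h)+R\,.
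\end{equation}
The terms in $\chi$ telescope over successive steps, and $\rho$ has size only
$\sqrt d\,h^3$. The remainder $R$ has size $\sqrt d\,h^{3/2}$, too large to be
paid at every step.

\paragraph{Recycling the remainder as noise.}
Given $X_h$, the vector $R$ is the final value of a martingale along the reversed
path. Because the sum in \eqref{eq:corrector} stops at $J$, the bracket $\Gamma$
of this martingale satisfies $\Gamma\preceq2hI$. For a fresh standard Gaussian
$G$, the vector
\[
 R+(2hI-\Gamma)^{1/2}G
\]
then has law exactly $\cN(0,2hI)$ and is independent of $X_h$. We use it to drive
the next step of the diffusion, while the algorithm uses $\sqrt{2h}\,G$. Now $R$
telescopes too. The remaining mismatch between the two noises has size
$\sqrt d\,h^2$ and is centered given the past, so it accumulates in mean square.

\begin{remark}[Dependence on the condition number]
For large $d$ and $\kappa$, and $d^{-1}\le\varepsilon\le c$,
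\cite[Theorem~5.2]{CCLZ} gives the lower bound
$c\kappa d^{1/3}\varepsilon^{-2/3}\log(1/\varepsilon)$ for Heun. In that range,
\eqref{eq:heun-cost} matches it up to the logarithm whenever
$\kappa^3\le d/\varepsilon^2$. This removes, for such $\kappa$, the gap noted in
\cite[Remark~3.4]{CCLZ}. The last term in the bracket of \eqref{eq:heun-cost}
comes from $\rho$ alone, and we do not know whether it is necessary.
\end{remark}

\section{Underdamped upper bound}

\begin{theorem}[Exponential midpoint]\label{thm:em}
Let $0<\sqrt\beta\,h\le\frac18\kappa^{-1/4}$. Then $\KE$ has exactly one invariant
law in $\mathcal P_2(\R^{2d})$, and its position marginal $\widehat\pi_h$ satisfies
$\sqrt\alpha\,W_2(\widehat\pi_h,\pi)\le C\sqrt{\kappa d}\,(\sqrt\beta\,h)^2$. If the
chain starts from $\delta_{x_\star}\otimes\cN(0,I)$, its position $\widehat X_n$
after $n\ge0$ steps satisfies
\begin{equation}\label{eq:em-main}
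 \sqrt\alpha\,W_2\bigl(\Law(\widehat X_n),\pi\bigr)
 \le C\sqrt d\,\e^{-cn\sqrt\beta\,h/\kappa}+C\sqrt{\kappa d}\,(\sqrt\beta\,h)^2\,.
\end{equation}
For $0<\varepsilon\le\sqrt d/2$, a suitable step size achieves \eqref{eq:acc} with
at most $C\kappa^{5/4}d^{1/4}\varepsilon^{-1/2}\log(d/\varepsilon^2)$ queries.
\end{theorem}

The theorem follows from three propositions, proved in Appendix~\ref{app:em}. The
first concerns the norm $|(x,p)|_*^2\deq|x+p/2|^2+|p/2|^2$, a multiple of the
twisted norm in \cite{CCLZ}. Let $W_{2,*}$ be its Wasserstein distance, which is
comparable to $W_2$ up to universal constants.

\begin{proposition}[Contraction]\label{prop:contract}
If $h\le\frac18\kappa^{-1/4}$, then for all $\mu,\mu'\in\mathcal P_2(\R^{2d})$,
\[
 W_{2,*}(\mu\KE,\mu'\KE)\le\Bigl(1-\frac h{128\kappa}\Bigr)\,W_{2,*}(\mu,\mu')\,.
\]
\end{proposition}

The second involves no noise. The Verlet map of step $\tau$ is
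$\mathsf V_\tau(x,p)\deq(\bar x,\bar p)$, where
\begin{equation}\label{eq:verlet}
 \bar x\deq x+\tau p-\frac{\tau^2}2\,g(x)\,,\qquad
 \bar p\deq p-\frac\tau2\,\{g(x)+g(\bar x)\}\,.
\end{equation}

\begin{proposition}[One Verlet step at equilibrium]\label{prop:verlet}
For $0<\tau\le1/8$, we have $W_2\bigl((\mathsf V_\tau)_\#\bpi,\bpi\bigr)\le C\sqrt d\,\tau^3$.
\end{proposition}

The third transfers this estimate to the algorithm, at a reference law close to
$\bpi$.

\begin{proposition}[An almost invariant law]\label{prop:reference}
The law $\nu\deq\bpi\sB_{h/2}\sU_{h/2}$ satisfies
\[
 W_2(\nu,\bpi)\le C\sqrt d\,h^2\,,\qquad W_2(\nu\KE,\nu)\le C\sqrt d\,h^3\,.
\]
\end{proposition}

\paragraph{Removing the noise.}
Measuring the error at $\nu$ turns the UBU step into $\sB_{h/2}\sU_h\sB_{h/2}$,
which has no kick in the middle of the free flight. During that flight, the
Gaussian part of the displacement is $\tau q$, with $q$ standard Gaussian and
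$\tau\approx h$. Treating $q$ as the momentum makes the step, up to
$O(\sqrt d\,h^3)$, a Verlet step followed by a partial refreshment. The
refreshment preserves $\bpi$ exactly.

\paragraph{The Verlet step.}
Verlet differs from the Hamiltonian flow by a trapezoidal error in the momentum,
of size $\sqrt d\,\tau^2$. Tested against a gradient, this error becomes the
trapezoidal error of a scalar function of time, which we show is affine up to
$O(\sqrt d\,\tau^2)$. This gains the extra power of $\tau$.

\begin{remark}[UBU]
Theorem~\ref{thm:em} also holds for UBU, on the larger range
$\sqrt\beta\,h\le1/8$. The proofs are the same, with the terms caused by the shift
$c_{h/2}\nabla V(x)$ deleted.
\end{remark}

\appendix

\section{Proof of the overdamped upper bound}\label{app:heun}

We estimate the corrector, complete $R$ to a Gaussian, and run the coupling.
Until Section~\ref{sec:heun-end} we assume that $V$ is smooth with bounded
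derivatives of every order $\ge2$. This loses no generality
(Section~\ref{sec:smooth}), since no constant depends on the bounds of order
$\ge3$.

\subsection{The truncated corrector}

For $0\le s\le h$, let
\begin{equation}\label{eq:u}
 u_s\deq\int_0^sP_tg\dd t-\frac h2\,P_sg+P_s\chi\,.
\end{equation}

\begin{lemma}[Corrector bounds]\label{lem:corrector}
With $L^2$ norms under $\pi$, we have $\norm\chi_2\le C\sqrt d\,h^{3/2}$ and
$\norm\rho_2\le C\sqrt d\,h^3$. For $0\le s\le h$,
\[
 \sup_x\,\norm{Du_s(x)}_\op\le1\,,\qquad
 \norm{Du_s}_2\le C\sqrt d\,h\,,\qquad
 \norm{Du_s\,Du_s^\top}_2\le C\sqrt d\,h^{3/2}\,.
\]
\end{lemma}

\begin{proof}
We have $e_h=h\,\phi(-hL)g$, where
$\phi(z)\deq\int_0^1\e^{-tz}\dd t-\frac12(1+\e^{-z})$. This is the trapezoidal
error for $t\mapsto\e^{-tz}$, so $|\phi(z)|\le\min\{z^2,1\}$ for $z\ge0$. Let $m$
be the spectral measure of $g$ for $-L$, summed over coordinates. Then
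$\int\lambda\,m(\mathrm d\lambda)=\norm{Dg}_2^2\le d$, and for $j\ge0$ and $s\ge0$
the spectral theorem gives
\begin{align*}
 \norm{P_{jh}e_h}_2^2
 &\le dh^3\sup_{z>0}\frac{\phi(z)^2\e^{-2jz}}z\le\frac{Cdh^3}{(j+1)^3}\,,\\
 \norm{DP_{s+jh}e_h}_2^2
 &\le dh^2\sup_{z>0}\phi(z)^2\e^{-2jz}\le\frac{Cdh^2}{(j+1)^4}\,.
\end{align*}
The first line bounds $\chi$ by summation, and bounds $\rho$ because
$J+1\ge1/(4h)$.

Write $Du_s=\sum_{j=0}^JM_j$, where $M_0$ is the Jacobian of the first two terms
of \eqref{eq:u} and $M_j\deq DP_{s+(j-1)h}e_h$ for $j\ge1$. The semigroup does not
increase Lipschitz constants, and $\Lip(g)\le1$. Together with the second line
above, this gives, for $0\le j\le J$,
\[
 \norm{M_j}_\op\le2h\ \text{ everywhere}\,,\qquad
 \norm{M_j}_2\le\frac{C\sqrt d\,h}{(j+1)^2}\,.
\]
Summing proves the first two bounds on $Du_s$, since $2h(J+1)\le1$. For the third,
estimate the factor of smaller index in $M_jM_k^\top$ in operator norm:
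\[
 \norm{Du_s\,Du_s^\top}_2\le2\sum_{k=0}^J(k+1)\cdot2h\,\norm{M_k}_2
 \le C\sqrt d\,h^2\log\frac1h\le C\sqrt d\,h^{3/2}\,.\qedhere
\]
\end{proof}

\subsection{Completing the remainder to a Gaussian}

To a stationary path we attach the vector $R$ of \eqref{eq:decomp} and the matrix
\begin{equation}\label{eq:Gamma}
 \Gamma\deq2\int_0^h(Du_s\,Du_s^\top)(X_s)\dd s\,.
\end{equation}

\begin{lemma}[Gaussian completion]\label{lem:complete}
We have $0\preceq\Gamma\preceq2hI$, $\norm\Gamma_2\le C\sqrt d\,h^{5/2}$, and
$\norm R_2\le C\sqrt d\,h^{3/2}$. If $G\sim\cN(0,I)$ is independent of the path,
then $R+(2hI-\Gamma)^{1/2}G$ has law $\cN(0,2hI)$ and is independent of $X_h$.
\end{lemma}

\begin{proof}
The bounds on $\Gamma$ follow from Lemma~\ref{lem:corrector}. The reversed path
$\check X_t\deq X_{h-t}$ is again a stationary path. Let $\check B$ be its driving
Brownian motion, in the filtration of $\check X$. From \eqref{eq:u} and
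$e_h+P_h\chi=\chi+\rho$,
\[
 \partial_su_s=Lu_s+g\,,\qquad u_0=\chi-\frac h2\,g\,,\qquad
 u_h=\chi+\rho+\frac h2\,g\,.
\]
Hence \eqref{eq:decomp} and It\^o's formula for $u_{h-t}(\check X_t)$ give
\[
 R=u_0(\check X_h)-u_h(\check X_0)+\int_0^hg(\check X_t)\dd t
  =\sqrt2\int_0^hDu_{h-t}(\check X_t)\dd\check B_t\,.
\]
So $R$ is the final value of a continuous martingale that starts at zero and has
final bracket $\Gamma$. In particular,
$\norm R_2^2=2\int_0^h\norm{Du_s}_2^2\dd s\le Cdh^3$.

The rest is Maurey's argument \cite{EL14}. Fix $k\in\R^d$. The stochastic
exponential of $\mathrm i\ip k\cdot$ applied to this martingale is bounded,
because the bracket is bounded. It is therefore a martingale, and
$\E[\exp(\mathrm i\ip kR+\frac12\ip k{\Gamma k})\mid X_h]=1$. Integrating out $G$
first,
\[
 \E\bigl[\e^{\mathrm i\ip k{R+(2hI-\Gamma)^{1/2}G}}\bigm|X_h\bigr]
 =\e^{-h|k|^2}\,\E\bigl[\e^{\mathrm i\ip kR+\frac12\ip k{\Gamma k}}\bigm|X_h\bigr]
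 =\e^{-h|k|^2}\,.\qedhere
\]
\end{proof}

\subsection{The coupling}

\begin{proof}[Proof of \eqref{eq:heun-main}]
\emph{Construction.}
We define $(\widehat X_n,Z_n,R_n,\Gamma_n)$ by induction. Let $(\widehat X_0,Z_0)$
be an optimal coupling of $\mu$ and $\pi$, and set $R_0=0$ and $\Gamma_0=0$. For
$n\ge1$, the triple $(Z_n,R_n,\Gamma_n)$ will have the law of $(X_h,R,\Gamma)$.

Given stage $n$, draw $G\sim\cN(0,I)$ and a standard Brownian bridge $B^\circ$ on
$[0,h]$, independent of each other and of the past. Put
\[
 \xi\deq\sqrt{2h}\,G\,,\qquad \xi'\deq R_n+(2hI-\Gamma_n)^{1/2}G\,.
\]
Let $\widehat X^{\mathrm{pred}}$ and $\widehat X_{n+1}$ be given by
\eqref{eq:heun} from $\widehat X_n$ with noise $\xi$. Thus $(\widehat X_n)$ is the
Heun chain started from $\mu$.

The vector $\xi'$ has law $\cN(0,2hI)$ and is independent of $Z_n$. This is clear
for $n=0$, and is Lemma~\ref{lem:complete} for $n\ge1$. Therefore
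$B_t\deq t\xi'/(\sqrt2\,h)+B_t^\circ$ is a Brownian motion independent of $Z_n$,
and the diffusion $(X_t)_{0\le t\le h}$ that it drives from $X_0=Z_n$ is a
stationary path. Let $(Z_{n+1},R_{n+1},\Gamma_{n+1})$ be the triple
$(X_h,R,\Gamma)$ of this path. This completes the induction. We make no claim
about the joint law of successive paths.

\emph{The recursion.}
Define
\[
 Y_n\deq\widehat X_n-Z_n-\chi(Z_n)-R_n\,,\qquad
 \delta\deq\bigl\{\sqrt{2h}\,I-(2hI-\Gamma_n)^{1/2}\bigr\}\,G\,,
\]
so that $\xi-\xi'=\delta-R_n$. Since $G$ is independent of $(Y_n,\Gamma_n)$, and
$0\le\sqrt{2h}-\sqrt{2h-t}\le t/\sqrt{2h}$ for $t\in[0,2h]$,
\begin{equation}\label{eq:delta}
 \E\ip{Y_n}\delta=0\,,\qquad
 \norm\delta_2^2\le\frac{\norm{\Gamma_n}_2^2}{2h}\le Cdh^4\,.
\end{equation}
Let $F_1\deq g(\widehat X_n)-g(Z_n)$ and
$F_2\deq g(\widehat X^{\mathrm{pred}})-g(Z_{n+1})$. The diffusion satisfies
\[
 Z_{n+1}=Z_n-\frac h2\,\{g(Z_n)+g(Z_{n+1})\}-\cE+\xi'\,.
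\]
Subtract this from the Heun update and substitute \eqref{eq:decomp}. The terms in
$\chi$ and $R$ cancel, leaving
\begin{equation}\label{eq:recursion}
 Y_{n+1}=Y_n-\frac h2\,(F_1+F_2)+\delta+\rho(Z_{n+1})\,.
\end{equation}
The arguments of $g$ in $F_1$ and $F_2$ differ by
\[
 \widehat X_n-Z_n=Y_n+w_1\,,\qquad
 \widehat X^{\mathrm{pred}}-Z_{n+1}=Y_n+w_2-hF_1\,,
\]
where
\[
 w_1\deq\chi(Z_n)+R_n\,,\qquad
 w_2\deq\chi(Z_n)+\delta+\int_0^h\{g(X_t)-g(X_0)\}\dd t\,.
\]
By \eqref{eq:moments}, $\norm{X_t-X_0}_2\le t\sqrt d+\sqrt{2td}$. With
Lemmas~\ref{lem:corrector} and~\ref{lem:complete} and \eqref{eq:delta}, this gives
$\norm{w_1}_2^2+\norm{w_2}_2^2\le Cdh^3$.

\emph{The estimate.}
Put $S\deq|F_1|^2+|F_2|^2$ and abbreviate $\rho=\rho(Z_{n+1})$. Two applications
of Lemma~\ref{lem:mono} with $y=Y_n$ give
\[
 \ip{F_1+F_2}{Y_n}\ge\Bigl(\frac34-6h^2\Bigr)\,S+\frac{|Y_n|^2}{8\kappa}
   -3|w_1|^2-6|w_2|^2\,.
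\]
Also, $|\delta+\rho-\frac h2(F_1+F_2)|^2\le2|\delta+\rho|^2+h^2S$. When we square
\eqref{eq:recursion}, the total coefficient of $S$ is
$-\frac34h+6h^3+h^2\le0$. Hence
\[
 |Y_{n+1}|^2\le\Bigl(1-\frac h{8\kappa}\Bigr)\,|Y_n|^2+2\ip{Y_n}{\delta+\rho}
   +2|\delta+\rho|^2+3h|w_1|^2+6h|w_2|^2\,.
\]
Take expectations, using \eqref{eq:delta}, $\norm\rho_2^2\le Cdh^6$, and
$2\ip{Y_n}\rho\le\frac h{16\kappa}|Y_n|^2+\frac{16\kappa}h|\rho|^2$. We obtain
\[
 \norm{Y_{n+1}}_2^2\le\Bigl(1-\frac h{16\kappa}\Bigr)\,\norm{Y_n}_2^2
   +Cd\,(h^4+\kappa h^5)\,.
\]
Finally, $\norm{Y_0}_2^2\le2W_2^2(\mu,\pi)+Cdh^3$ and
$\norm{\widehat X_N-Z_N}_2^2\le2\norm{Y_N}_2^2+Cdh^3$. Iterating, and recalling
that $Z_N\sim\pi$,
\[
 W_2^2\bigl(\Law(\widehat X_N),\pi\bigr)
 \le4\e^{-Nh/(16\kappa)}\,W_2^2(\mu,\pi)+C\kappa dh^3\,(1+\kappa h)\,.
\]
Dividing by $\kappa$ gives \eqref{eq:heun-main}.
\end{proof}

\subsection{Completion of the overdamped upper bound}\label{sec:heun-end}

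\begin{proof}[Proof of Theorem~\ref{thm:heun}]
For fixed $\xi$, the Heun update is $\frac12\{x+T(T(x))\}$, where
$T(x)\deq x-hg(x)+\xi$ is $(1-h/\kappa)$-Lipschitz. The update is therefore
$(1-h/(2\kappa))$-Lipschitz, and Banach's theorem gives an invariant law
$\widehat\pi_h\in\mathcal P_2$. No other law is invariant, since two chains with
the same noise approach each other almost surely. The bias bound is
\eqref{eq:heun-main} with $\mu=\widehat\pi_h$ and $N\to\infty$.

For \eqref{eq:heun-cost}, take
\[
 h=c\min\Bigl\{1,\Bigl(\frac{\varepsilon^2}d\Bigr)^{1/3},
   \Bigl(\frac{\varepsilon^2}{\kappa d}\Bigr)^{1/4}\Bigr\}\,,\qquad
 N=\Bigl\lceil\frac{C\kappa}h
   \log\Bigl(\e+\frac{\alpha W_2^2(\mu,\pi)}{\varepsilon^2}\Bigr)\Bigr\rceil\,.
\]
Each term of \eqref{eq:heun-main} is then at most $\varepsilon^2/2$. The last
assertion follows from $\alpha W_2^2(\delta_{x_\star},\pi)\le d$, which is
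\eqref{eq:moments}, and from $d/\varepsilon^2\ge4$.
\end{proof}

\section{Proof of the underdamped upper bound}\label{app:em}

Throughout, $\gamma=2$. We first prove the Verlet estimate, then reduce the
algorithm to it, and then prove contraction.

\subsection{The Verlet step}

In this subsection $V$ is smooth with bounded derivatives of every order $\ge2$
(see Section~\ref{sec:smooth}), norms are taken under $\bpi$, and
$\nabla=(\nabla_x,\nabla_p)$. Let $\Phi_t=(\sx_t,\smom_t)$ be the flow of
$\dot x=p$, $\dot p=-g(x)$. It preserves $\bpi$, so its generator
$\cL\deq p\cdot\nabla_x-g\cdot\nabla_p$ is skew-symmetric. By \eqref{eq:ass} and
stationarity,
\begin{equation}\label{eq:flow}
 \norm{D\Phi_t}_\op\le\e^{|t|}\,,\qquad
 \norm{g(\sx_t)-g(\sx_s)}_2\le\sqrt d\,|t-s|\,.
\end{equation}
Put $\zeta(x,p)\deq\ip p{g(x)}$. The next lemma is the Hamiltonian case of
\cite[Lemma~B.3]{CCLZ}.

\begin{lemma}[Hermite estimate]\label{lem:hermite}
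For $\psi\in C_c^\infty(\R^{2d})$, we have
$|\bpi(\zeta\,\cL^2\psi)|\le C\sqrt d\,\norm{\nabla\psi}_2$.
\end{lemma}

\begin{proof}
Let $f$ be a polynomial in $p$ of degree at most $3$, whose coefficients are
smooth in $x$ with derivatives of polynomial growth. Let $\delta_x$ and $\delta_p$
be the adjoints of $\nabla_x$ and $\nabla_p$. Then
$\cL f=\delta_p\nabla_xf-\delta_x\nabla_pf$. Apply \eqref{eq:bochner} to each term,
and then \eqref{eq:hermite} to the components of $\nabla_xf$:
\[
 \norm{\cL f}_2\le\norm{\nabla_xf}_2+\norm{\nabla_pf}_2
   +2\,\norm{\nabla_p\nabla_xf}_2\le6\,\norm{\nabla f}_2\,.
\]
Let $\Pi$ be the orthogonal projection onto polynomials in $p$ of degree at most
$3$. Since $\cL$ raises the degree by at most one, $\cL^2\zeta$ lies in the range
of $\Pi$. By skew-symmetry and the preceding bound,
\[
 |\bpi(\zeta\,\cL^2\psi)|=|\bpi(\Pi\psi\cdot\cL^2\zeta)|
 =|\bpi(\cL\Pi\psi\cdot\cL\zeta)|
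 \le36\,\norm{\nabla\Pi\psi}_2\,\norm{\nabla\zeta}_2\,.
\]
It remains to use \eqref{eq:hermite} and
$\norm{\nabla\zeta}_2^2=\norm{\nabla^2V\,p}_2^2+\norm g_2^2\le2d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:verlet}]
\emph{The local error.}
Write the trapezoidal error as a vector field of the final state:
\[
 \Xi\deq\Bigl(0,\ \int_0^\tau g(\sx_{-t})\dd t
   -\frac\tau2\,\{g(\sx_0)+g(\sx_{-\tau})\}\Bigr)\,.
\]
By \eqref{eq:flow}, $\norm\Xi_2\le\sqrt d\,\tau^2$ and
$\norm{D\Xi}_\op\le3\tau<1$. So $T_\theta\deq\mathrm{id}+\theta\,\Xi$ is a smooth
diffeomorphism for $0\le\theta\le1$. With $\bar x$ as in \eqref{eq:verlet},
\[
 T_1\circ\Phi_\tau-\mathsf V_\tau
 =\Bigl(\sx_\tau-\bar x,\ \frac\tau2\,\{g(\bar x)-g(\sx_\tau)\}\Bigr)\,,\qquad
 \sx_\tau-\bar x=\int_0^\tau(\tau-t)\,\{g(\sx_0)-g(\sx_t)\}\dd t\,.
\]
This difference has norm at most $\sqrt d\,\tau^3$. As $\Phi_\tau$ preserves
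$\bpi$, it suffices to prove $W_2((T_1)_\#\bpi,\bpi)\le C\sqrt d\,\tau^3$.

\emph{Testing against gradients.}
Fix $\psi\in C_c^\infty(\R^{2d})$ and put $A\deq\sqrt d\,\norm{\nabla\psi}_2$. For
$0\le t\le\tau$, let $\psi_t\deq\psi\circ\Phi_t$ and
\[
 \lambda(t)\deq\bpi\bigl(\ip{\nabla_p\psi}{g(\sx_{-t})}\bigr)\,,\qquad
 \Lambda(t)\deq\bpi\bigl(\ip{\nabla_p\psi_t}g\bigr)=\bpi(\zeta\psi_t)\,.
\]
The last equality is Gaussian integration by parts. Since
$\Lambda''(t)=\bpi(\zeta\,\cL^2\psi_t)$ and
$\norm{\nabla\psi_t}_2\le2\norm{\nabla\psi}_2$, Lemma~\ref{lem:hermite} gives
$|\Lambda''|\le CA$.

The variational equations of the flow give $D_p\sx_t=tI+O(t^3)$ and
$D_p\smom_t=I+O(t^2)$ in operator norm. Apply the chain rule to $\psi_t$, change
variables by $\Phi_t$, and use \eqref{eq:flow}:
\[
 \Lambda(t)=\bpi\bigl(\ip{\nabla_p\psi+t\nabla_x\psi}{g(\sx_{-t})}\bigr)+O(At^2)
 =\lambda(t)+t\,\bpi\bigl(\ip{\nabla_x\psi}g\bigr)+O(At^2)\,.
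\]
Thus $\lambda$ is within $CA\tau^2$ of an affine function on $[0,\tau]$. The
trapezoidal rule is exact on affine functions, so
\begin{equation}\label{eq:dual}
 \bigl|\bpi\bigl(\ip{\nabla\psi}\Xi\bigr)\bigr|
 =\Bigl|\int_0^\tau\lambda(t)\dd t-\frac\tau2\,\{\lambda(0)+\lambda(\tau)\}\Bigr|
 \le C\sqrt d\,\tau^3\,\norm{\nabla\psi}_2\,.
\end{equation}

\emph{Transport.}
Let $w$ be the orthogonal projection of $\Xi$ onto the closure of
$\{\nabla\psi:\psi\in C_c^\infty\}$ in $L^2(\bpi)$. By \eqref{eq:dual},
$\norm w_2\le C\sqrt d\,\tau^3$. For $\varphi\in C_c^\infty$, the field $\Xi-w$ is
orthogonal to
$\nabla(\varphi\circ T_\theta)=(I+\theta D\Xi)^\top(\nabla\varphi)\circ T_\theta$.
Subtracting this relation,
\[
 \frac{\mathrm d}{\mathrm d\theta}\,\bpi(\varphi\circ T_\theta)
 =\bpi\bigl(\ip{(\nabla\varphi)\circ T_\theta}\Xi\bigr)
 =\bpi\bigl(\ip{(\nabla\varphi)\circ T_\theta}{w-\theta D\Xi\,(\Xi-w)}\bigr)\,.
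\]
So the curve $\mu_\theta\deq(T_\theta)_\#\bpi$ has velocity
$v_\theta\deq\{w-\theta D\Xi\,(\Xi-w)\}\circ T_\theta^{-1}$, and
\[
 \norm{v_\theta}_{L^2(\mu_\theta)}\le\norm w_2+3\tau\,\norm\Xi_2\le C\sqrt d\,\tau^3\,.
\]
Now \eqref{eq:speed} finishes the proof.
\end{proof}

\subsection{Reduction to the Verlet step}

\begin{proof}[Proof of Proposition~\ref{prop:reference}]
\emph{The reference law.}
Let $s\deq h/2$ and $\omega_t\deq(a_t,\e^{-2t})$. Start the underdamped diffusion
from $\bpi$, and drive $\sB_s\sU_s$ from the same point with the same noise. By
variation of constants, the outputs at time $s$ differ by
\[
 \int_0^s\{\omega_{s-t}\otimes g(X_t)-\omega_s\otimes g(X_0)\}\dd t\,.
\]
Here $|\omega_{s-t}-\omega_s|\le Ch$ and $\norm{g(X_t)-g(X_0)}_2\le\sqrt d\,t$.
Hence $W_2(\nu,\bpi)\le C\sqrt d\,h^2$, and consequently
$\norm g_{L^2(\nu)}\le C\sqrt d$.

\emph{Permuting the factors.}
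Started from $(x,p)$ with the same noise, exponential midpoint and UBU differ by
at most $Chc_{h/2}|g(x)|$. Under $\nu$, this is $O(\sqrt d\,h^3)$ in $L^2$.
Moreover,
\[
 \nu\,\sU_{h/2}\sB_h\sU_{h/2}=(\bpi\sB_{h/2}\sU_h\sB_{h/2})\,\sB_{h/2}\sU_{h/2}\,,
\]
and $\sB_{h/2}\sU_{h/2}$ expands $W_2$ by at most a universal factor. It therefore
suffices to prove
\begin{equation}\label{eq:bub}
 W_2(\bpi\sB_{h/2}\sU_h\sB_{h/2},\bpi)\le C\sqrt d\,h^3\,.
\end{equation}

\emph{Regression.}
Let $(x,p)\sim\bpi$, and let $\mathrm dQ_t=-2Q_t\dd t+2\dd B_t$ with $Q_0=p$. This
is a centered Gaussian process, independent of $x$, with covariance
$\e^{-2|t-s|}I$. The output of $\sB_{h/2}\sU_h\sB_{h/2}$ is
\[
 x'=x+\int_0^hQ_t\dd t-\frac{ha_h}2\,g(x)\,,\qquad
 p'=Q_h-\frac h2\,\{\e^{-2h}g(x)+g(x')\}\,.
\]
Write $\int_0^hQ_t\dd t=\tau q$ with $q\sim\cN(0,I)$. Then $\tau^2=2c_h=h^2+O(h^3)$
and $\tau\le h$. Since $\operatorname{Cov}(Q_h,\tau q)=a_hI$, we have
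\[
 Q_h=rq+\eta\,,\qquad r\deq a_h/\tau\in[0,1]\,,
\]
where $\eta\sim\cN(0,(1-r^2)I)$ is independent of $(x,q)\sim\bpi$.

Let $(\bar x,\bar q)\deq\mathsf V_\tau(x,q)$. The refreshment
$(x,q)\mapsto(x,rq+\eta)$ preserves $\bpi$ and does not expand $W_2$. By
Proposition~\ref{prop:verlet}, the law of $(\bar x,r\bar q+\eta)$ is therefore
within $C\sqrt d\,h^3$ of $\bpi$. On the other hand,
$r\bar q+\eta=Q_h-\frac{a_h}2\{g(x)+g(\bar x)\}$, so
\begin{align*}
 x'-\bar x&=\frac{\tau^2-ha_h}2\,g(x)\,,\\
 p'-(r\bar q+\eta)&=\Bigl\{a_h-\frac h2\,(1+\e^{-2h})\Bigr\}\,g(x)
   +\frac{a_h-h}2\,\{g(\bar x)-g(x)\}+\frac h2\,\{g(\bar x)-g(x')\}\,.
\end{align*}
The numbers $\tau^2-ha_h$ and $a_h-\frac h2(1+\e^{-2h})$ are $O(h^3)$. Also,
$a_h-h=O(h^2)$ and $\norm{\bar x-x}_2\le2\sqrt d\,h$. Both differences are thus
$O(\sqrt d\,h^3)$ in $L^2$, which proves \eqref{eq:bub}.
\end{proof}

\subsection{Contraction}

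\begin{proof}[Proof of Proposition~\ref{prop:contract}]
Run two copies with the same noise. Describe a difference $(\Delta x,\Delta p)$ by
$s\deq\Delta x+\Delta p/2$ and $r\deq\Delta p/2$, so that its squared $*$-norm is
$|s|^2+|r|^2$. The free flow $\sU_{h/2}$ fixes $s$ and multiplies $r$ by
$\e^{-h}$.

Let $n_0$ and $n_1$ be the $*$-norms of the difference before and after the step.
Let $(s,r)$ be its value just before the kick, when the positions differ by
$y\deq s-r$. Then
\[
 |s|^2+|r|^2=n_0^2-(\e^{2h}-1)\,|r|^2\le n_0^2-2h|r|^2\,,\qquad
 n_0^2=|y+r|^2+\e^{2h}|r|^2\le2|y|^2+4|r|^2\,.
\]
The difference of the predictors is within $\sqrt2\,c_{h/2}n_0\le h^2n_0/4$ of $y$.
If $F$ is the difference of the gradients at the predictors, Lemma~\ref{lem:mono}
gives
\[
 \ip Fy\ge\frac34\,|F|^2+\frac{|y|^2}{16\kappa}-h^4n_0^2\,.
\]
The kick subtracts $hF/2$ from both $s$ and $r$, and the last free flow does not
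increase the norm. Using $2|\ip Fr|\le\frac23|F|^2+\frac32|r|^2$ and
$\frac23+\frac h2\le\frac34$, we find
\begin{align*}
 n_1^2&\le n_0^2-2h|r|^2-h\ip F{y+2r}+\frac{h^2}2\,|F|^2\\
 &\le n_0^2-\frac h2\,|r|^2-\frac h{16\kappa}\,|y|^2+h^5n_0^2
 \le\Bigl(1-\frac h{32\kappa}+h^5\Bigr)\,n_0^2\,.
\end{align*}
Since $h^4\le1/(64\kappa)$, it follows that $n_1\le(1-h/(128\kappa))\,n_0$.
Integrate the square of this bound over an optimal coupling of $\mu$ and $\mu'$.
\end{proof}

\subsection{Completion of the underdamped upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
The kernel preserves $\mathcal P_2(\R^{2d})$, so Proposition~\ref{prop:contract}
and Banach's theorem give a unique invariant law there. With $\nu$ as in
Proposition~\ref{prop:reference}, every $\mu\in\mathcal P_2(\R^{2d})$ satisfies
\[
 W_{2,*}(\mu\KE,\nu)\le\Bigl(1-\frac h{128\kappa}\Bigr)\,W_{2,*}(\mu,\nu)
   +C\sqrt d\,h^3\,.
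\]
Iterating and using $W_2(\nu,\bpi)\le C\sqrt d\,h^2$ gives
\[
 W_2\bigl(\mu(\KE)^n,\bpi\bigr)
 \le C\e^{-nh/(128\kappa)}\,W_2(\mu,\bpi)+C\kappa\sqrt d\,h^2\,.
\]
Project onto the position and multiply by $\sqrt\alpha=\kappa^{-1/2}$. Taking
$\mu$ invariant and $n\to\infty$ proves the bias bound. Taking
$\mu=\delta_{x_\star}\otimes\cN(0,I)$ proves \eqref{eq:em-main}, because then
$W_2^2(\mu,\bpi)\le\kappa d$ by \eqref{eq:moments}.

Finally, for $\varepsilon\le\sqrt d/2$, the step
$h=c\,(\varepsilon^2/(\kappa d))^{1/4}$ is admissible. With
$n=\lceil C\kappa h^{-1}\log(d/\varepsilon^2)\rceil$, each term of
\eqref{eq:em-main} is at most $\varepsilon/2$.
\end{proof}

\section{Analytic background}\label{app:background}

\subsection{The overdamped semigroup}

We use the following standard facts; see \cite{BGL14}. A stationary path has the
same law as its time reversal. The operator $-L$ is non-negative and self-adjoint
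on $L^2(\pi)$, with $P_t=\e^{tL}$ and $\norm{(-L)^{1/2}f}_2=\norm{\nabla f}_2$ for
$f\in H^1(\pi)$. By convexity, two solutions with the same noise do not move
apart, so $\Lip(P_tf)\le\Lip(f)$, also for vector-valued $f$. If $\nabla V$ and
$f$ are smooth with bounded derivatives of every positive order, then so is
$P_tf$, and it solves $\partial_tP_tf=LP_tf$ classically.

\subsection{Weighted divergence and Hermite polynomials}

Let $\mu\propto\e^{-W}$ be $\pi$ or $\cN(0,I)$, so that $\nabla^2W\preceq I$. The
adjoint of $\partial_j$ in $L^2(\mu)$ is $\partial_j^*=-\partial_j+\partial_jW$,
and $\partial_i\partial_j^*=\partial_j^*\partial_i+\partial_i\partial_jW$. For a
smooth field $\Psi$ with derivatives of polynomial growth, two integrations by
parts give Bochner's inequality for $\delta\Psi\deq\sum_j\partial_j^*\Psi_j$:
\begin{equation}\label{eq:bochner}
 \norm{\delta\Psi}_2^2
 =\mu\bigl(\operatorname{tr}(D\Psi\,D\Psi)+\ip\Psi{\nabla^2W\,\Psi}\bigr)
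 \le\norm{D\Psi}_2^2+\norm\Psi_2^2\,.
\end{equation}
The orthonormal Hermite polynomials satisfy
$\partial_{p_i}H_\ell=\sqrt{\ell_i}\,H_{\ell-e_i}$. Expanding in this basis shows
that, for the projection $\Pi$ onto degree at most $3$ in $p$,
\begin{equation}\label{eq:hermite}
 \norm{\nabla_p\Pi f}_2^2\le3\,\norm{\Pi f}_2^2\,,\qquad
 \norm{\nabla\Pi f}_2\le\norm{\nabla f}_2\,.
\end{equation}

\subsection{The continuity equation}

Let $(\mu_\theta)_{0\le\theta\le1}$ be a weakly continuous curve in
$\mathcal P_2$. Suppose that a Borel field $v$ satisfies
$\frac{\mathrm d}{\mathrm d\theta}\mu_\theta(\varphi)=\mu_\theta(\ip{\nabla\varphi}{v_\theta})$
for all $\varphi\in C_c^\infty$. Then, by \cite[Theorem~8.3.1]{AGS08},
\begin{equation}\label{eq:speed}
 W_2(\mu_0,\mu_1)\le\int_0^1\norm{v_\theta}_{L^2(\mu_\theta)}\dd\theta\,.
\end{equation}

\subsection{Smoothing the potential}\label{sec:smooth}

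Convolve $V$ with a smooth probability density supported in the ball of radius
$\eta$. The result $V_\eta$ satisfies \eqref{eq:ass}, has bounded derivatives of
every order $\ge2$, and obeys $|\nabla V_\eta-\nabla V|\le\eta$. Driving the two
overdamped diffusions with the same noise gives $W_2(\pi_\eta,\pi)\le\kappa\eta$,
where $\pi_\eta\propto\e^{-V_\eta}$. The Heun and Verlet maps are Lipschitz, and
they change uniformly by $O(\eta)$ when $V$ is replaced by $V_\eta$. Inequality
\eqref{eq:heun-main} and Proposition~\ref{prop:verlet} each involve a fixed number
of steps, so they pass from $V_\eta$ to $V$ as $\eta\to0$.

\end{document}
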